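# Universal ordering of S-wave tetraquark levels in the chromomagnetic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chromomagnetic Hamiltonian of two quarks and two antiquarks has four scalar, six axial and two tensor levels. All order relations among these levels that hold for every choice of the six non-negative couplings are determined. They follow from eleven inequalities, and imply that the lightest and the heaviest states are always scalars. The classification is also carried out for identical quarks. An exact decomposition of the axial mass matrix gives a sum rule and, under an explicit condition on the couplings, five further inequalities that survive an arbitrary chromoelectric term.

## I. Introduction

The colour–spin interaction [1] has been a guide to multiquark spectroscopy since the work of Jaffe [2], who diagonalised it in the limit of flavour symmetry. Buccella, Høgaasen, Richard and Sorba [3] gave the tetraquark mass matrices for six independent couplings, and used them to order the spin and flavour configurations for selected parameters.

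These matrices have since been applied to many flavour sectors [4–6], sometimes with an additional chromoelectric term [7,8]. The couplings are taken from ordinary hadrons, and their values inside a tetraquark are uncertain. Some regularities appear nevertheless. For instance, the lowest and highest levels were both found to be scalars in Ref. [5], and the same is seen in the tables of Ref. [6]. A numerical study cannot tell which regularities belong to the model and which to the parameters.

The closest exact result is due to Anwar and Burns [9]. For $(QQ\bar q\bar q)$, with identical quarks and identical antiquarks, only four levels remain. These authors derived mass relations for them and the parameter-independent ordering $0^+<1^+<2^+<0^{+\prime}$. No such result seems to be available for the twelve levels of Ref. [3]. The Lieb–Mattis theorem for bipartite antiferromagnets [10] does not apply, since the colour factors do not commute and have eigenvalues of both signs.

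Here the ordering problem is solved for arbitrary couplings. Of the 44 pairs of levels with different spins, 30 are shown to have a fixed order, and each of the other 14 is shown to occur in both orders.

Section II sets up the Hamiltonian and states the result, which is proved in Sec. III. Identical quarks, chromoelectric forces and some flavour sectors are treated in Sec. IV, and Sec. V contains an outlook.

## II. The chromomagnetic Hamiltonian

### A. General considerations

For quarks 1, 2 and antiquarks 3, 4 in an overall colour singlet, the model reads

$$H=M-\sum_{i<j}C_{ij}\,\tilde\lambda_i\!\cdot\!\tilde\lambda_j\;\vec\sigma_i\!\cdot\!\vec\sigma_j ,\qquad C_{ij}\ge0 . \tag{1}$$

The masses are written as $M+2x/3$. The values of $x$ are denoted $S_1\le\dots\le S_4$ for $J^P=0^+$, $A_1\le\dots\le A_6$ for $1^+$, and $T_1\le T_2$ for $2^+$.

The main result is that, *for all non-negative couplings,*

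$$\boxed{\begin{gathered}S_1\le A_1\le S_3\le A_6\le S_4,\qquad S_2\le A_4,\\ S_2\le T_1,\qquad S_3\le T_2\le S_4,\\ A_2\le T_1\le A_6,\qquad A_3\le T_2 ,\end{gathered}} \tag{2}$$

*and every order relation between two levels that holds for all couplings follows from these.* The pairs left undecided by (2) are

$$S_2:\ A_1,A_2,A_3;\quad S_3:\ A_2,\dots,A_5,T_1;\quad T_1:\ A_3,A_4,A_5;\quad T_2:\ A_4,A_5,A_6 . \tag{3}$$

The couplings are grouped according to the three pairings $k=1,2,3$ of the constituents:

$$\begin{aligned}g_1&=a=C_{12}+C_{34},& g_2&=b=C_{13}+C_{24},& g_3&=c=C_{14}+C_{23},\\ d_1&=C_{34}-C_{12},& d_2&=C_{24}-C_{13},& d_3&=C_{23}-C_{14}.\end{aligned}$$

Positivity means $|d_k|\le g_k$. The abbreviations $u=b+c$, $\delta=b-c$ and $n=a+c$ are used. After exchanging the antiquarks if necessary, $b\ge c$. Flavours are set in roman type.

### B. Colour and spin algebra

Let $|3\rangle$ and $|6\rangle$ be the colour states $\bar3\otimes3$ and $6\otimes\bar6$. The operator $-\frac32\tilde\lambda_i\cdot\tilde\lambda_j$ is the same for both pairs of a pairing, and equals

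$$L_1=\begin{pmatrix}4&0\\0&-2\end{pmatrix},\qquad L_{2,3}=\begin{pmatrix}2&\pm3\sqrt2\\ \pm3\sqrt2&5\end{pmatrix}.$$

Here $\sum_kL_k=8$ and $\det L_k=-8$. The meson–meson states and the octet–octet state of pairing 2 are

$$\mu_{2,3}=\frac{|3\rangle\pm\sqrt2|6\rangle}{\sqrt3},\qquad \omega=\frac{\sqrt2|3\rangle-|6\rangle}{\sqrt3}.$$

They obey $L_k\mu_k=8\mu_k$, $L_2\omega=-\omega$ and $L_1\mu_2=-L_3\mu_2=2\sqrt2\,\omega$.

For spin 2, all $\vec\sigma_i\cdot\vec\sigma_j=1$, and

$$H_2=\sum_kg_kL_k=\begin{pmatrix}4a+2u&3\sqrt2\,\delta\\3\sqrt2\,\delta&5u-2a\end{pmatrix}. \tag{4}$$

For spin 0, let $p$ and $v$ be the states with diquark spins $(0,0)$ and $(1,1)$. The spin operator of pairing $k$ is $\Sigma_k=v_kv_k^T-3p_kp_k^T$, with

$$p_1=p,\quad v_1=v,\quad p_{2,3}=\tfrac12(p\mp\sqrt3\,v),\quad v_{2,3}=\tfrac12(\sqrt3\,p\pm v).$$

In the basis $|3,p\rangle,|6,v\rangle,|6,p\rangle,|3,v\rangle$,

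$$H_0=\sum_kg_kL_k\otimes\Sigma_k=\begin{pmatrix}-12a&3\sqrt6\,u&0&2\sqrt3\,\delta\\3\sqrt6\,u&-2a-10u&5\sqrt3\,\delta&-6\sqrt2\,\delta\\0&5\sqrt3\,\delta&6a&3\sqrt6\,u\\2\sqrt3\,\delta&-6\sqrt2\,\delta&3\sqrt6\,u&4a-4u\end{pmatrix}. \tag{5}$$

For spin 1, let $f_i$ be the state with spin $i$ down and the others up. The vectors

$$e_1=\tfrac12(f_1+f_2-f_3-f_4),\quad e_2=\tfrac12(f_1-f_2+f_3-f_4),\quad e_3=\tfrac12(f_1-f_2-f_3+f_4)$$

form a basis. Since $\vec\sigma_i\cdot\vec\sigma_j$ is twice the spin exchange minus one,

$$H_1=\begin{pmatrix}h_1&2d_3L_3&2d_2L_2\\2d_3L_3&h_2&2d_1L_1\\2d_2L_2&2d_1L_1&h_3\end{pmatrix},\qquad h_k=2g_kL_k-H_2 . \tag{6}$$

Up to the choice of basis and the factor $2/3$, these are the matrices of Refs. [3,6].

### C. Decomposition of the axial matrix

The scalar and tensor levels do not depend on the $d_k$. At fixed $a,b,c$, the matrix $H_1$ is an affine function on the box $|d_k|\le g_k$. Reversing the sign of one $e_k$ reverses two of the $d$'s, so the eight corners fall into two classes of equivalent matrices.

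The class of $d=(a,b,c)$ consists of four *triangles*, in which one spin is decoupled, a limit already considered in Ref. [3]. At this corner $H_1=\sum_kg_kL_k\otimes(2\Pi_k-1)$, where $\Pi_k$ fixes $e_k$ and exchanges the other two vectors. All $\Pi_k$ fix $t=e_1+e_2+e_3$, and on the plane $t^\perp$ the operators $2\Pi_k-1$ act as the $\Sigma_k$. A triangle is therefore equivalent to $H_0\oplus H_2$.

The class of $d=-(a,b,c)$ consists of four *stars*, in which all non-zero couplings share one constituent.

With $\{i,j,k,l\}=\{1,2,3,4\}$, define

$$r_{ij}=\frac{C_{ij}}{C_{ij}+C_{kl}},\qquad w_i=1-\frac12\sum_{j\ne i}r_{ij}, \tag{7}$$

taking $r_{ij}=1/2$ if the denominator vanishes. From $r_{ij}+r_{kl}=1$ one gets $\sum_iw_i=1$ and $w_k+w_l=r_{ij}$. The pair $(ij)$ carries the coupling $C_{ij}+C_{kl}$ in the triangles where $k$ or $l$ is decoupled, and zero in the other two. Hence

$$H_1=\sum_{i=1}^4w_i\,O_i\,(H_0\oplus H_2)\,O_i^T , \tag{8}$$

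where the $O_i$ are fixed orthogonal matrices acting on spin only.

A second identity follows from $\langle v_k|\Sigma_l|v_k\rangle=-2$ for $l\neq k$:

$$h_k=\tfrac23\langle v_k|H_0|v_k\rangle+\tfrac13H_2 . \tag{9}$$

## III. Ordering of the levels

The min–max principle [11] is used throughout. If $x-H$ is non-negative on a subspace of dimension $j$, the $j$th lowest level is at most $x$. If $H-x$ is non-negative there, the $j$th highest level is at least $x$.

When $x$ is affine in the couplings and the subspace is fixed, non-negativity is a convex condition. It then suffices to check it at the corners of a polygon or on the edges of a cone. By continuity, one may assume $a,b,c>0$.

### A. Elementary bounds

The state $\mu_2$ has expectation value $8b$ in both $H_2$ and $h_2$. Together with the diagonal elements of $H_2$ and $h_1$, this gives

$$T_1\le8b\le A_6,\qquad \max(8b,\,4a-2u)\le\min(A_6,T_2),\qquad A_1\le-2a-5u . \tag{10}$$

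On the three axial states of colour $|3\rangle$, all colour factors are positive and $\vec\sigma_i\cdot\vec\sigma_j\le1$. Thus $A_3\le4a+2u\le T_2$.

### B. The second scalar and axial levels

Writing $H_2=aL_1+\delta L_2+c(L_2+L_3)$ gives $T_1\ge x_0=-2a-b+5c$.

On the axial states $|6,e_1\rangle$ and $|\omega,e_2\rangle$, the matrix $x_0-H_1$ has diagonal elements $4b+10c\ge14c$ and $12c$. Its off-diagonal element has modulus $22|d_3|/\sqrt3$. As $168>484/3$, the matrix is non-negative, and $A_2\le T_1$.

On the scalar states $|6,v\rangle$ and $|\omega,v_2\rangle$, the form $x-H_0$ is non-negative if

$$12\,(x+2a+10u)(x+4a+b+14c)\ge(x+2a+b+55c)^2 \tag{11}$$

and both factors on the left are positive. At $x=x_0$, the left side is at least $12\cdot24c\cdot19c$ and the right side is $3600c^2$. Hence $S_2\le T_1$.

It remains to show $S_2\le A_4$. Expanding the determinant of (5), $P_0(x)=\det(x-H_0)$ is

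$$\begin{aligned}P_0={}&\big[(x+12a)(x+2a+10u)-54u^2\big]\big[(x-6a)(x-4a+4u)-54u^2\big]\\&-\delta^2\big[159x^2+(984a-1092u)x-8928a^2-7488au+3240u^2\big]+900\delta^4 ,\end{aligned}$$

and in particular

$$P_0(-24c)=576\,(a+b)^2\big[(a+b)^2-36c^2\big].$$

For $a+b>6c$, an even number of scalars therefore lies below $-24c$, and none is equal to it. This number is not zero, because the state $|\mu_2,p_2\rangle$ gives $S_1\le-24b$. On the three axial states of colour $\mu_3$, only $C_{14}$ and $C_{23}$ contribute, and $H_1\ge-24c$. Thus $S_2<-24c\le A_4$.

For $a+b\le6c$, two more subspaces are needed. On $|\mu_2,p_2\rangle$ and $|\mu_3,p_3\rangle$, the form $x-H_0$ is non-negative if

$$36\,(x+24b)(x+24c)\ge(x+24u+24a)^2 \tag{12}$$

with positive factors. The axial subspace is spanned by

$$|3,e_1\rangle,\qquad \frac{3\sqrt2\,|6,e_2\rangle-|3,e_2\rangle}{\sqrt{19}},\qquad\frac{3|3,e_3\rangle-\sqrt2\,|6,e_3\rangle}{\sqrt{11}} .$$

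On it, $H_1-x$ has the diagonal elements $X$, $Y/19$ and $Z/11$, where

$$X=4a-2u-x,\quad Y=32a+56b-128c-19x,\quad Z=8b+64c-32a-11x .$$

The only off-diagonal element connects the first two states and has modulus $40|d_3|/\sqrt{19}$. The form is thus non-negative if $X,Y,Z\ge0$ and $XY\ge1600c^2$.

Set $c=1$ and cut the triangle $a\ge0$, $b\ge1$, $a+b\le6$ along $a=2$. For $a\le2$, take $x=5a-18$ and use (12). For $a\ge2$, take $x=-8$ and use (11). Table I shows that all conditions hold at the corners, so $S_2\le x\le A_4$ in both parts.

**Table I.** Corner checks for $S_2\le A_4$. All factors on the left of (11) and (12) are positive where used.

| $(a,b)$ | $x$ | Eq. (12) | Eq. (11) | $X,\ Y,\ Z$ |
|---|---|---|---|---|
| $(0,1)$ | $-18$ | $1296\ge900$ | | $14,\ 270,\ 270$ |
| $(0,6)$ | $-18$ | $27216\ge22500$ | | $4,\ 550,\ 310$ |
| $(2,1)$ | $-8$ | $9216\ge7744$ | $2880\ge2704$ | $12,\ 144,\ 96$ |
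| $(2,4)$ | $-8$ | $50688\ge25600$ | $9936\ge3025$ | $6,\ 312,\ 120$ |
| $(5,1)$ | $-8$ | | $7128\ge3364$ | $24,\ 240,\ 0$ |

### C. The third scalar level

Let $\psi=\sqrt6\,|3,p\rangle+|6,v\rangle$ and $\psi'=\sqrt3\,|6,v\rangle+|6,p\rangle$. Consider $H_0+2a+5u$ in two cases.

- For $a\ge3u/4$, take $|6,p\rangle$ and $|3,v\rangle$. The diagonal elements are positive and the determinant is $(8a+5u)(6a+u)-54u^2>0$.
- For $a\le3u/4$, take $|6,p\rangle$ and $\psi$. The diagonal elements are positive and the determinant is $(8a+5u)(61u-60a)-75\delta^2\ge80u^2-75\delta^2>0$.

With (10), this gives $A_1\le-2a-5u\le S_3$.

For the upper bound, take the three states $|3,v\rangle$, $\psi$ and $\psi'$. The first two are not coupled by $x-H_0$. The form is non-negative if

$$4x+60c\ \ge\ \frac{54\,(u-2\delta)^2}{x-4a+4u}+\frac{3\,(x+2a-8u-5\delta)^2}{7x+74a-26u}, \tag{13}$$

with positive denominators. The function $x=\max(8b,4a-2u)$ is linear on two cones, whose edges are the following.

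| $(a,b,c)$ | $(0,1,0)$ | $(0,1,1)$ | $(\frac52,1,0)$ | $(3,1,1)$ | $(1,0,0)$ |
|---|---|---|---|---|---|
| left side | $32$ | $92$ | $32$ | $92$ | $16$ |
| right side | $7$ | $123/2$ | $27$ | $54+6/113$ | $18/17$ |

In the last column the row and column of $|3,v\rangle$ vanish, and the first fraction is omitted. Hence $S_3\le\max(8b,4a-2u)$, and (10) gives $S_3\le A_6$ and $S_3\le T_2$.

### D. The heaviest scalar level

Write $S_4=8(b+\eta)$. Four bounds on $\eta$ will be used:

$$\eta\ge0\quad\text{and}\quad\eta\,(8\eta+5b)\ge3n^2, \tag{14}$$

$$\eta\ge0.65\,a+0.4\,c-0.3\,\delta, \tag{15}$$

$$\eta\le0.75\,a+0.5\,c, \tag{16}$$

$$\eta\,(8\eta+5b-6a-8c)\le7a^2-2ac+7c^2 . \tag{17}$$

The bound (14) comes from the states $\zeta=|\mu_2,v_2\rangle$ and $|\omega,p_2\rangle$. They have energies $8b$ and $3b$, and a coupling of modulus $2\sqrt6\,n$.

The bound (15) is the expectation value $(26a+28u)/5$ of $H_0$ in $(\sqrt3\,|6,p\rangle+\sqrt2\,|3,v\rangle)/\sqrt5$.

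For (16), decompose $(a,b,c)=a(1,0,0)+\delta(0,1,0)+c(0,1,1)$. The largest eigenvalue is subadditive, and its values on these three vectors are $6$, $8$ and $\sqrt{232}-4<12$.

For (17), note that $H_0\le3b+6a+8c$ on $\zeta^\perp$, and that $\|(H_0-8b)\zeta\|^2=8(7a^2-2ac+7c^2)$. Then $S_4$ is at most the upper eigenvalue of the $2\times2$ matrix with diagonal $8b$, $3b+6a+8c$ and this norm as off-diagonal element. Since $S_4\ge8b$, it is also at least the lower eigenvalue, and (17) follows.

The inequality $T_2\le S_4$ can now be proved. Suppose first that $a<c$, and put $\xi=T_2-8b\ge0$. In the basis $(\mu_2,\omega)$, the tensor eigenvalue equation is

$$\xi\,(\xi+9b-2a-7c)=8(c-a)^2 .$$

Since $9b-2a-7c\ge2b(c-a)/c$, it implies $\xi(\xi+2b)\le8c^2$. Hence $\xi(\xi+5b)\le20c^2\le24n^2$, and (14) gives $\xi\le8\eta$.

Suppose next that $a\ge c$, and put $x=T_2$. Compare the form $x-H_2$ on $(\mu_2,\mu_3)$, which is singular, with $x-H_0$ on $|\mu_2,v_2\rangle$ and $|\mu_3,v_3\rangle$. Both have the diagonal elements $x-8b$ and $x-8c$. Their off-diagonal elements are

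$$-\tfrac13(x-8u+8a)\qquad\text{and}\qquad\tfrac16(40a+8u-x).$$

As $8b\le x\le8(a+u)$, the second is at least as large in modulus as the first. So $x-H_0$ is not positive definite, and again $T_2\le S_4$.

### E. The lightest and heaviest axial levels

On the box of Sec. II C, $A_1$ is concave and $A_6$ is convex. The same concavity underlies the symmetry-breaking arguments for four-body stability reviewed in Ref. [12]. It is therefore enough to prove $S_1\le A_1$ and $A_6\le S_4$ at the corners. For the triangles, both follow from $S_1\le T_1$ and $T_2\le S_4$. Only the stars remain.

Let $N_k=x-h_k$, and let a tilde denote the adjugate of a $2\times2$ matrix. The determinant of $x-H_1$ is a polynomial in the $d_k^2$ plus a part odd in each $d_k$. Two off-diagonal blocks sharing an index have total degree at most four. The odd part thus contains only $d_1d_2d_3$ and $d_1d_2d_3\,d_k^2$. Schur's formula gives it as $-16\,d_1d_2d_3F$, with

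$$F=\operatorname{tr}(\tilde N_1L_3\tilde N_2L_1\tilde N_3L_2)+32\sum_kd_k^2\operatorname{tr}(\tilde N_kL_l\tilde L_kL_m),$$

where $\{k,l,m\}=\{1,2,3\}$. The first trace equals

$$\begin{aligned}&-70x^3+(704a+664u)x^2+(448a^2-4288au-1008u^2+1456\delta^2)x\\&\quad+5632a^3+1024a^2u+12672au^2+2304u^3-9088a\delta^2+5888u\delta^2 .\end{aligned}$$

The other traces are $56x-704a-128u$ for $k=1$, and $56x-448a-576u\mp448\delta$ for $k=2,3$. Subtracting the determinant of a triangle from that of a star gives

$$\det(x-H_1^{\rm star})=P_0(x)\det(x-H_2)+2^{14}\,abc\;\varphi(x/8), \tag{18}$$

where

$$\begin{aligned}\varphi(y)={}&-70y^3+(88a+83u)y^2+(35a^2-67au+35u^2-147bc)\,y\\&-33a^3-6a^2u-21au^2-48u^3+(127a+138u)\,bc .\end{aligned}$$

*Lower end.* Let $x=-8z\le S_1$. Since $S_1\le-12a$ and $S_1\le-24b$, both $a$ and $u$ are at most $2z/3$. Dropping positive terms,

$$\varphi(-z)\ge\Big(70-\frac{280}9-32\Big)z^3>0 .$$

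The first term of (18) is non-negative for $x\le S_1\le T_1$. The star therefore has no eigenvalue in this range, and $S_1\le A_1$.

*Upper end.* The aim is to show $\varphi(b+\eta)>0$. Expanding,

$$\begin{aligned}\varphi(b+\eta)={}&bQ+b\eta\,K+\eta^2(88a+83c-70\eta)\\&+\eta\,(35a^2-67ac+35c^2)-R,\end{aligned} \tag{19}$$

with

$$Q=29a^2+18ac+29c^2,\qquad K=109a+89c-9b-127\eta,$$

$$R=33a^3+6a^2c+21ac^2+48c^3 .$$

By (16), the third term of (19) is at least $35n\eta^2$. The fourth term is non-negative.

If $K\ge0$, drop the second term and use $\eta^2\ge n\eta-n^2/4$. This gives

$$\varphi\ge bQ+\eta\,(70a^2+3ac+70c^2)-8.75\,n^3-R .$$

Insert (15) and $b=c+\delta$. The coefficient of $\delta$ is $8a^2+17.1ac+8c^2$, which is positive. The rest gives

$$\varphi\ge3.75\,a^3+26.7\,a^2c+17.45\,ac^2+0.25\,c^3>0 .$$

If $K<0$, then (16) gives $9b>13.75a+25.5c$, so $b>1.52a+2.8c$. Bounding the term $-9b^2\eta$ by means of (17),

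$$\varphi\ge b\,(16.4a^2+21.6ac+16.4c^2)+b\eta\,(98.2a+74.6c-112.6\eta)+35n\eta^2-R .$$

By (16), the second bracket is at least $13.75\,n$. By (14), the two middle terms then add up to at least $8.25\,n^3$. Hence

$$\varphi\ge16.4\,(1.52a+2.8c)(a^2+c^2)+8.25\,(a^3+c^3)-R>0,$$

because the coefficients $33.178$, $45.92$, $24.928$, $54.17$ exceed those of $R$.

The determinant (18) is thus strictly positive at $x=S_4$. The number of star eigenvalues above $S_4$ is then even, and constant on the connected region $a>0$, $b\ge c>0$. For $b,c\ll a$, the star spectrum is close to $a\,(-12,-2,-2,4,4,6)$ and $S_4$ is close to $6a$, so this number is at most one. It therefore vanishes, and $A_6\le S_4$. This completes the proof of (2).

The lower bound can be made quantitative. Let $\rho=\max_k|d_k|/g_k$. At $d=0$, Eq. (9) gives $A_1\ge(2S_1+T_1)/3$. Concavity along the ray through $d$ then gives

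$$A_1-S_1\ \ge\ \tfrac13(1-\rho)\,(T_1-S_1). \tag{20}$$

Here $T_1\ge-2a-b>S_1$. When all six couplings are positive, $\rho<1$, and a scalar lies strictly below every axial and tensor state.

### F. Absence of further inequalities

Each pair in (3) must be shown to occur in both orders. Table II gives eight of the ten inequalities required.

**Table II.** Spectra obtained from the $2\times2$ blocks of (4)–(6).

| $(a,b,c;\,d_1,d_2,d_3)$ | scalars | axials | tensors | shows |
|---|---|---|---|---|
| $(1,1,1;0,0,0)$ | $-17\pm\sqrt{241}$, $1\pm\sqrt{241}$ | $-12,-10,-10,0,8,8$ | $8,8$ | $S_2<A_1$, $S_3<T_1$ |
| $(0,2,0;0,1,0)$ | $-48,-2,6,16$ | $-32,-2,0,0,4,16$ | $-2,16$ | $A_5<S_3$, $T_1<S_3$, $T_1<A_3$ |
| $(2,1,1;0,0,0)$ | $-24\pm\sqrt{216}$, $6\pm\sqrt{252}$ | $-14,\ 4,\ -2\pm\sqrt{108}$ (twice) | $6,12$ | $A_3<S_2$, $A_6<T_2$ |
| $(1,1,1;1,0,0)$ | as in the first row | $-12,\ 0,\ 5\pm\sqrt{73},\ -7\pm\sqrt{97}$ | $8,8$ | $A_5<T_1$ |

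For $T_2<A_4$, take the star $C_{12}=C_{13}=C_{14}=1$, for which $H_2=8$. With $\nu_k=f_1-f_{k+1}$,

$$8-H_1=2\sum_kL_k\otimes\nu_k\nu_k^T .$$

The $\nu_k$ are linearly independent, so this form is congruent to $L_1\oplus L_2\oplus L_3$. It has three negative eigenvalues, and $A_4>8=T_2$.

For $S_3<A_2$, take $b=c=1$, so that (5) splits into two blocks. The upper level of the first block is above the lower level of the second at $a=2$, and below it at $a=3$. At some intermediate $a$, one has $S_1<S_2=S_3<0<T_1$.

At this point put $d=\tau(a,1,1)$. For $\tau=1$ the system is a triangle, and $A_2=A_3=S_3$. The projection of $e_k$ on $t^\perp$ is $\pm\sqrt{2/3}\,v_k$, so the restriction of $H_1$ to this plane is $(1+2\tau)H_0/3$. Degenerate perturbation theory gives

$$A_2=S_3+\tfrac23(1-\tau)\,|S_3|+O\big((1-\tau)^2\big),$$

which exceeds $S_3$ for $\tau$ slightly below 1.

All ten inequalities are strict, so they persist for nearby couplings that are all positive. The list (2) is therefore complete.

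## IV. Application to tetraquarks

### A. Identical quarks

If the two quarks are identical, then $b=c$, and the diquark has colour $\bar3$ and spin 1, or colour 6 and spin 0. Six of the twelve levels survive, denoted $S'_{1,2}$, $A'_{1,2,3}$ and $T'=4a+2u$. The complete list of relations is

$$S'_1\le T'\le S'_2,\qquad S'_1\le A'_3\le S'_2,\qquad A'_2\le T' . \tag{21}$$

The scalars come from the second block of (5). Its diagonal elements are at least those of the first block, and its off-diagonal element is the same. Thus $S'_2=S_4$, which by (2) is above all other levels. The states $|3,v\rangle$ and $|3,e_1\rangle$ give

$$S'_1\le4a-4u\le4a-2u\le\min(A'_3,T').$$

Two of the allowed axial states have colour $|3\rangle$, so $A'_2\le T'$ as in Sec. III A.

The three remaining pairs occur in both orders. The first row of Table II has $S'_1<A'_1$, and the third has $A'_3<T'$. With only $C_{34}=1$, one finds $A'_2=-2<S'_1=4$. With only $C_{12}=1$, one finds $T'=4<A'_3=6$.

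If the antiquarks are identical too, the only axial level left is $4a-2u$. The ordering of Ref. [9] is then recovered.

### B. Chromoelectric interaction

The extended model [7] adds terms $\tilde\lambda_i\cdot\tilde\lambda_j$ with their own coefficients. This amounts to adding the same real symmetric colour matrix $V$ to $H_0$, $H_1$ and $H_2$. In this subsection $V$ is arbitrary, and the levels include it.

The identities (8) and (9) are unchanged, because the $O_i$ act on spin only and $\sum_i w_i=1$. The trace of (8) gives the centre-of-gravity rule

$$\sum_{j=1}^6A_j=\sum_{j=1}^4S_j+T_1+T_2 . \tag{22}$$

The relations $S_1\le T_1$ and $A_1\le T_1$ also survive. Let $\chi$ be the colour state of $T_1$ and $\ell_k=\langle\chi|L_k|\chi\rangle$. As $\ell_l+\ell_m=8-\ell_k\ge0$, one can choose $k$ such that $\ell_l,\ell_m\ge0$. With $W=g_l\ell_l+g_m\ell_m$, the states $|\chi,v_k\rangle$ and $|\chi,e_k\rangle$ have the energies $T_1-3W$ and $T_1-2W$.

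Now let $E_1\le\dots\le E_6$ be the scalar and tensor levels taken together. The sum of the $N$ lowest eigenvalues of a symmetric matrix is a concave function of the matrix [13]. It follows from (8) that, *if all $w_i\ge0$,*

$$\sum_{j=1}^NA_j\ \ge\ \sum_{j=1}^NE_j,\qquad N=1,\dots,5, \tag{23}$$

*for every chromoelectric interaction.* Together with (22), this says that the axial spectrum is majorised by the scalar and tensor one. In particular, $S_1\le A_1\le T_1$ and $A_6\le E_6$.

Some condition on the couplings is necessary here. Let $V$ freeze the colour to $|3\rangle$, and take the star $C_{12}=1$, $C_{13}=C_{14}=2$. The lowest axial and scalar hyperfine energies are then $-20$ and $-12$. The unconditional inequality $S_1\le A_1$ in (2) thus relies on colour mixing, and can fail in a model restricted to $\bar3\otimes3$.

### C. Mesons with open flavour

The condition $w_i\ge0$ reads $\sum_jr_{ij}\le2$. It holds, for instance, when the two couplings of each pairing differ by at most a factor of two.

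With the couplings in Tables I and II of Ref. [3], it holds for every twelve-level multiplet built from u, d, s and c. The largest value of the sum occurs for $(\mathrm{ns\bar s\bar c})$, with $\mathrm n=\mathrm{u,d}$, and is

$$\frac{14}{19}+\frac{18.4}{25.1}+\frac{6.6}{15.2}\simeq1.90 .$$

For $(\mathrm{bc\bar u\bar d})$, isospin symmetry reduces the condition to $r_{12}\le2\min(r_{13},r_{24})$. With $C_{\rm b\bar n}=2.1$ MeV and $C_{\rm c\bar n}=6.6$ MeV [3], this is $C_{\rm bc}\le0.93\,C_{\rm nn}$, which is amply satisfied.

In this sector $V$ is diagonal, and the two blocks of (5) have isospin 0 and 1. Comparing their diagonal elements colour by colour shows that the isoscalar block is lower whenever $u\le4a$. This holds here, as $u=17.4$ MeV and $a\ge19$ MeV. The lowest level therefore has $I(J^P)=0(0^+)$, as found in Ref. [3] without chromoelectric forces, and no choice of $V$ can change this.

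The published $(\mathrm{bc\bar s\bar n})$ spectrum of Ref. [6] provides a check. It obeys (2) and (23), and the two sides of (22) are $-101.4$ and $-101.2$ MeV, equal within rounding.

### D. Mesons with hidden flavour

For $(Qq\bar Q\bar q)$, charge conjugation gives $C_{12}=C_{34}$ and $C_{14}=C_{23}$. The weights are $w_1=w_3=r_{24}/2$ and $w_2=w_4=r_{13}/2$, which are never negative. The inequalities (23) then hold for all couplings and all $V$, and the lowest level is a $0^{++}$.

The two $1^{++}$ levels are the eigenvalues of $h_2+V$. By (9), the lowest masses of each kind satisfy

$$M(0^{++})\le M(1^{++})-\tfrac12\big[M(2^{++})-M(1^{++})\big]. \tag{24}$$

This is the counterpart, with colour mixing, of the equality $M_1=(2M_0+M_2)/3$ found in Ref. [9] for $(QQ\bar q\bar q)$ diquark models. Any description of the X(3872) as a $1^{++}$ level of this model, with or without a chromoelectric term, requires a scalar partner that is no heavier.

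## V. Outlook

The relations (2) and (21) are all that the chromomagnetic model predicts about the order of two levels without a choice of parameters. An assignment that violates one of them cannot be repaired by refitting non-negative couplings. An assignment that relies on one of the pairs (3) depends on the fit.

These results concern mass matrices built on a single spatial wave function. They do not address binding below the two-meson thresholds, annihilation, or coupling to the continuum. With an arbitrary chromoelectric term, only the relations of Sec. IV are established, and the complete list remains open. The same question can be asked for pentaquarks, whose couplings no longer group into complementary pairs.

## References

[1] A. De Rújula, H. Georgi and S. L. Glashow, Phys. Rev. D **12**, 147 (1975).

[2] R. L. Jaffe, Phys. Rev. D **15**, 267 and 281 (1977).

[3] F. Buccella, H. Høgaasen, J.-M. Richard and P. Sorba, Eur. Phys. J. C **49**, 743 (2007), hep-ph/0608001.

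[4] Y.-R. Liu, H.-X. Chen, W. Chen, X. Liu and S.-L. Zhu, arXiv:1903.11976.

[5] J. Wu, Y.-R. Liu, K. Chen, X. Liu and S.-L. Zhu, arXiv:1608.07900.

[6] J.-B. Cheng, S.-Y. Li, Y.-R. Liu, Y.-N. Liu, Z.-G. Si and T. Yao, arXiv:2001.05287.

[7] H. Høgaasen, E. Kou, J.-M. Richard and P. Sorba, arXiv:1309.2049.

[8] W.-N. Liu, D.-J. Jia and F.-Q. Dou, arXiv:2611.16827.

[9] M. N. Anwar and T. J. Burns, Phys. Lett. B **847**, 138248 (2023), arXiv:2309.03309.

[10] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Ch. 4.

[12] J.-M. Richard, arXiv:2606.31622.

[13] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).
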